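# Infinite statistics in three or more spacetime dimensions: an example and a finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doplicher, Haag and Roberts left open whether an irreducible localized charge can have infinite statistics in four-dimensional spacetime. We prove two results in every dimension $d\ge3$. First, such charges exist: we construct a Haag dual, Poincaré covariant net with an irreducible DHR sector of positive energy and infinite statistics. Lorentz symmetry is broken in this sector. Second, a Poincaré covariant sector of positive energy has finite statistics whenever it is created by a charged field with the Bisognano–Wichmann property. No mass gap, particle structure or split property is assumed. In particular, all conformal sectors in $d\ge 3$ have finite statistics, which is false in lower dimensions.

## 1. Introduction

### 1.1 The problem and what was known

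Benini, Carmona and Schenkel [1] explain why the superselection sectors of a net on Minkowski space of dimension $d\geq3$ form a symmetric monoidal $C^*$-category. The next question is which category this is. The Doplicher–Roberts theorem [5] identifies the objects of *finite statistics* with the finite-dimensional representations of a compact gauge group. Whether an irreducible object can have infinite statistics has been open since [3]. The best previous results are the following.

* Sectors of massive particles have finite statistics (Fredenhagen [6], Buchholz–Fredenhagen [7]). The proofs need a gap in the mass spectrum.
* Statistics is finite if the vacuum state composed with a left inverse is a vector state of a positive energy representation [3, II].
* In low-dimensional conformal theories, covariant irreducible sectors with infinite statistics exist (Fredenhagen [8], Carpi [9], Longo–Xu [10]).

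Doplicher [11] reviews the question. Carpi and Conti [12] note that no four-dimensional example is known, and they assume the absence of such sectors in their classification of subsystems and extensions.

### 1.2 Setting

Let $d\ge3$, and use the coordinates $u=x^1-x^0$, $v=x^1+x^0$, $y=x^2$. Further coordinates are suppressed. Put
$$W=\{u>0,\ v>0\},\qquad \delta_t(u,v,y)=(e^{2\pi t}u,e^{-2\pi t}v,y),\qquad j(u,v,y)=(-u,-v,y).$$
"Poincaré group" means the universal cover of the identity component. We write $g\mapsto g^j$ for the lift of conjugation by $j$.

Let $O\mapsto\mathcal A(O)$ be a net of von Neumann algebras on a separable Hilbert space $H$, indexed by double cones. Let $\mathfrak A(S)$ be the $C^*$-algebra generated by the $\mathcal A(O)$ with $O\subset S$. Put $\mathfrak A=\mathfrak A(\mathbb R^d)$ and $M=\mathfrak A(W)''$. We make the following standard assumptions.

* **(N1)** Haag duality: $\mathcal A(O)=\mathfrak A(O')'$.
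* **(N2)** The net is covariant under a positive energy representation $U$ of the Poincaré group, with a unique vacuum $\Omega$, which is cyclic for $\mathfrak A$.
* **(N3)** Additivity: $\mathcal A(O)\subset\bigvee_i\mathcal A(O_i)$ whenever $O\subset\bigcup_iO_i$.
* **(N4)** Bisognano–Wichmann property: the modular group of $(M,\Omega)$ is $U(\delta_t)$, and the modular conjugation satisfies $JU(g)J=U(g^j)$ and $J\mathcal A(O)J=\mathcal A(jO)$.

These imply the Reeh–Schlieder property, wedge duality, factoriality of $M$, and Borchers' property B. We write $\omega$ for the vacuum state.

A representation $\pi$ of $\mathfrak A$ is *DHR* if its restriction to each $\mathfrak A(O')$ is unitarily equivalent to the vacuum representation. By property B, this passes to subrepresentations. We call $\pi$ *covariant* if the Poincaré group is implemented by a positive energy representation $U_\pi$. In that case we define $\Delta_\pi$ by $\Delta_\pi^{it}=U_\pi(\delta_t)$.

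**Definition.** A *BW field* for a covariant DHR representation $\pi$ is a nonzero bounded operator $X:H\to H_\pi$ with the following properties, for some double cone $O$ with $\overline O\subset W$ and some $\eta\in H_\pi$:

1. $Xa=\pi(a)X$ for all $a\in\mathfrak A(O')$.
2. For all $g$ in the identity component of $\{g:g\overline O\subset W\}$, the vector $U_\pi(g)X\Omega$ is in the domain of $\Delta_\pi^{1/2}$, and
$$\Delta_\pi^{1/2}U_\pi(g)X\Omega=U_\pi(g^j)\eta .$$

Operators satisfying 1 always exist. Condition 2 is the identity that Bisognano and Wichmann proved for Wightman fields [13]. It says that $X$ has an adjoint field which does not depend on the wedge used to define it. As Section 7 shows, it holds automatically in conformal theories.

### 1.3 Results

**Theorem A.** For each $d\ge3$ there is a net satisfying (N1)–(N4) with an irreducible DHR representation of infinite statistics. This representation is translation covariant and satisfies the spectrum condition. It is not Lorentz covariant.

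**Theorem B.** Let $d\geq 3$ and assume (N1)–(N4). Every irreducible covariant DHR representation with a BW field has finite statistics.

More generally, let $\pi$ be a covariant DHR representation with a BW field, and suppose that $U_\pi(g)\in\pi(\mathfrak A)''$ for all $g$. Then $\pi$ contains an irreducible subrepresentation with finite statistics.

Both corollaries assume $d\ge3$ and (N1)–(N4).

**Corollary C (conformal theories).** Suppose that $\mathcal A$ extends to a conformal net on the Einstein cylinder, as in [14]. Let $\pi$ be an irreducible DHR representation which is the restriction of a locally normal, conformally covariant, positive energy representation of that net. Then $\pi$ has finite statistics.

**Corollary D (field theories).** Let $\pi$ be a covariant DHR representation containing the vacuum representation on a subspace $H\subset H_\pi$, with $U_\pi|_H=U$. Let $\mathcal B$ be a $U_\pi$-covariant net on $H_\pi$ such that $\mathcal B(O)$ commutes with $\pi(\mathfrak A(O'))$. Suppose that $\Omega$ is cyclic and separating for $\mathcal B(W)$, with modular operator $\Delta_\pi$ and with $J_{\mathcal B}U_\pi(g)J_{\mathcal B}=U_\pi(g^j)$.

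Then every $U_\pi$-invariant irreducible subrepresentation of $\pi$ has finite statistics. If $U_\pi(g)\in\pi(\mathfrak A)''$ for all $g$, then $\pi$ is a direct sum of irreducible representations with finite statistics.

By [13], the modular hypotheses hold for nets generated by Bose or Fermi Wightman fields. So if the observables generate the Poincaré transformations, the Hilbert space of the fields contains neither infinite statistics nor a continuous family of sectors.

By Theorem A, the category studied in [1] can have simple objects without duals. The sectors covered by Theorem B all correspond to representations of the compact Doplicher–Roberts group.

Two cases remain undecided. We do not know whether every irreducible covariant DHR representation has a BW field. Also, the example in Theorem A has infinitely many light fields, and we do not know whether there is an example with the split property.

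### 1.4 Method and credits

For Theorem B we construct a vacuum vector in the product of the sector $\rho$ with its PCT conjugate. This product is the standard Hilbert space of a wedge algebra with a possibly infinite weight. This framework is due to Guido, Longo, Bertozzini and Conti [15, 16, 17].

On this space we construct commuting operators $P_f$ that deform the edge of the wedge along its horizon. In the vacuum sector such operators were found by Casini, Testé and Torroba [18]. We then prove that certain bounded functions of these operators have decreasing expectation as a state is translated along the horizon. This is a relative of the quantum null energy condition [19], proved here by repeated reflection. If there were no vacuum vector, it would contradict the uncertainty principle in the transverse direction $y$. That step needs $d\ge3$.

Theorem A uses infinite tensor products of gauge-invariant free nets, as in [20]. It also uses an observation from the "species problem" [21]: a particle mixed over many species is hard to detect in a subregion.

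## 2. Tools from modular theory

### Left Hilbert algebras

We refer to [22, Chapters VI–IX]. Make $B(H)\times H\times H$ an involutive algebra by
$$(a,\xi,\eta)(a',\xi',\eta')=(aa',a\xi',a'^*\eta),\qquad(a,\xi,\eta)^\sharp=(a^*,\eta,\xi),$$
with scalars acting antilinearly on the last entry. A unitary $Y$ acts by the automorphism $(a,\xi,\eta)\mapsto(YaY^*,Y\xi,Y\eta)$.

We identify a left Hilbert algebra, dense in $H$, with its set of triples $(L(\xi),\xi,\xi^\sharp)$, where $L$ is left multiplication. Inclusions and intersections always refer to these sets of triples. The *standard subspace* of the algebra is the closure of its self-adjoint vectors.

**Lemma 1.**

1. A full left Hilbert algebra is closed under entrywise weak convergence.
2. An intersection of full left Hilbert algebras is a full left Hilbert algebra, provided its vectors are dense.
3. If $\mathcal L_1\subset\mathcal L_2$ are full and have the same standard subspace, they are equal.

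*Proof.* A triple $(a,\xi,\eta)$ lies in a full algebra $\mathcal L$ exactly when $a\theta=R(\theta)\xi$ and $a^*\theta=R(\theta)\eta$ for all $\theta$ in the right Hilbert algebra $\mathcal L'$. Here $R$ is right multiplication. This gives 1.

For 2, let $\mathcal L=\bigcap\mathcal L_i$, and let $p$ project onto $\overline{\mathcal L^2}$. Then $p$ belongs to the left von Neumann algebra of each $\mathcal L_i$. Since $pL(\xi)=L(\xi)$ for $\xi\in\mathcal L$, we get $p\xi=\xi$. So $p=1$, and $\mathcal L$ is a left Hilbert algebra. Passing to commutants reverses inclusions, so $\mathcal L''\subset\mathcal L_i$ for all $i$.

In 3 the modular conjugations agree. Calling them $J_1$, Tomita's theorem gives $J_1\mathcal L_1=\mathcal L_1'\supset\mathcal L_2'=J_1\mathcal L_2$. ∎

### Standard subspaces

Let $K$ be a standard subspace with modular operator $\Delta$. Call a self-adjoint operator $F$ *homogeneous* if $\Delta^{it}F\Delta^{-it}=e^{-2\pi t}F$ for all $t$. We use Wiesbrock's theorem and the converse of Borchers' theorem, in their versions for standard subspaces [23, 24].

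* **(S1)** If $K_1\subset K$ is standard and $\Delta^{-it}K_1\subset K_1$ for $t\ge0$, then $K_1=e^{iF}K$ for a positive homogeneous $F$.
* **(S2)** If $F$ is homogeneous and $e^{iF}K\subset K$, then $F\ge0$.

For positive homogeneous $F$, analytic continuation of $\Delta^{it}e^{iF}=\exp(ie^{-2\pi t}F)\Delta^{it}$ gives
$$\Delta^{1/4}e^{iF}\supset e^{-F}\Delta^{1/4},\qquad\Delta^{1/2}e^{iF}\supset e^{-iF}\Delta^{1/2}.\tag{1}$$
If instead $F\ge0$ and $\Delta^{it}F\Delta^{-it}=e^{2\pi t}F$, the same holds with $e^{iF}$ and $e^{-iF}$ interchanged. These relations use only the commutation rule, so they also apply to $\Delta_\pi$.

Commutation of self-adjoint operators always means strong commutation, and sums of commuting operators are closed.

**Lemma 2.** If $F_1,F_2,F_3$ are homogeneous and $e^{iF_1}e^{iF_2}K=e^{iF_3}K$, then $F_1$ and $F_2$ commute and $F_3=F_1+F_2$.

*Proof.* Applying the modular group gives $e^{isF_1}e^{isF_2}K=e^{isF_3}K$ for all $s>0$. The modular group of $YK$ is $Y\Delta^{it}Y^*$. Equate the two modular groups and multiply on the left by $\Delta^{-it}$. With $r=(e^{2\pi t}-1)s$ this gives
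$$e^{irF_1}\,\big(e^{isF_1}e^{irF_2}e^{-isF_1}\big)=e^{irF_3}\qquad(r,s>0).$$
The bracket is therefore independent of $s$. Letting $s\to0$ proves both claims. ∎

### Minimal generators

We use the Borchers–Arveson theorem [25] in the following form. Suppose that $F\ge0$ and that the group $\operatorname{Ad}e^{itF}$ preserves a von Neumann algebra $\mathcal R$. Then there is a unique positive $F_0$ affiliated with $\mathcal R$ which implements the same automorphisms of $\mathcal R$, and for which $1_{[0,\varepsilon]}(F_0)$ has central support $1$ for every $\varepsilon>0$. We call it the *minimal generator*. In particular, the action is trivial if $\mathcal R$ is abelian.

## 3. The product of a sector with its conjugate

Sections 3–6 prove Theorem B. The first statement is a special case of the second, so we assume the hypotheses of the second.

The projection $p$ onto $\overline{\pi(\mathfrak A)X\Omega}$ commutes with $U_\pi$, and $pX=X$ by the Reeh–Schlieder property. We may therefore assume that $X\Omega$ is cyclic. Then $\eta=\Delta_\pi^{1/2}X\Omega$ is cyclic too, since $\pi(\mathfrak A)'$ commutes with $\Delta_\pi$.

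Realize $\pi$ on $H$ as an endomorphism $\rho$ localized in $O$. Then $X\in\mathcal A(O)$ and $M=\rho(\mathfrak A(W'))'$. For $B\in B(H)$ put
$$B^g=U_\rho(g)BU(g)^*,\qquad z(g)=1^g,\qquad\bar z(g)=Jz(g^j)J,\qquad\bar U(g)=\bar z(g)U(g)=JU_\rho(g^j)J.$$
The representation $\bar\rho=\operatorname{Ad}J\circ\rho\circ\operatorname{Ad}J$ is the identity on $\mathfrak A(W)$, and it is covariant under $\bar U$.

By wedge duality, $z(g)\in M$ whenever $gO\subset W$. So for $g$ near the identity, $z(g)\in M$ and $\bar z(g)\in M'$. The cocycle identity then shows that
$$V(g)=z(g)\bar z(g)U(g)$$
is a local representation. It extends to a continuous representation $V$ of the simply connected Poincaré group, and $JV(g)J=V(g^j)$.

If $B$ and $B^g$ lie in $M$ and $g$ is near the identity, then $V(g)B=\bar z(g)B^gU(g)=B^g\bar U(g)$. Subdividing a path, we obtain
$$V(g)B=B^g\bar U(g)\quad\text{if }B^{g_t}\in M\text{ along a path }g_t\text{ from the identity to }g.\tag{2}$$

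The unitaries $z(\delta_t)\in M$ form a cocycle for the modular group of $\omega$. By Connes' theorem there is a normal semifinite faithful weight $\psi$ on $M$ with $(D\psi:D\omega)_t=z(\delta_t)$. Let $\mathfrak n=\{a\in M:\psi(a^*a)<\infty\}$, and let $\Lambda:\mathfrak n\to H$ be the GNS map in the standard form given by $\Omega$.

The modular operator $\Delta$ of $\psi$ satisfies $\Delta^{it}=z(\delta_t)Jz(\delta_t)JU(\delta_t)=V(\delta_t)$. The relative modular operator of $\psi$ and $\omega$ is $\Delta_\rho$. Hence, for $B\in M$ (see also [17]),
$$B^*\in\mathfrak n\iff B\Omega\in\operatorname{dom}\Delta_\rho^{1/2},\qquad\text{and then}\quad\Lambda(B^*)=J\Delta_\rho^{1/2}B\Omega.\tag{3}$$

Let $\mathcal L=\{(a,\Lambda(a),\Lambda(a^*)):a\in\mathfrak n\cap\mathfrak n^*\}$ be the full left Hilbert algebra of $\psi$, and let $K$ be its standard subspace.

**Lemma 3.** For translations $x\in\overline W$ we have $V(x)\mathcal L\subset\mathcal L$ and $V(x)MV(x)^*=\rho(\mathfrak A(W'+x))'$.

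*Proof.* For $B\in M$ we have $B^x=z(x)U(x)BU(x)^*\in M$. Put $a=B^*$. Applying (2) to $1$ and to $B$ gives
$$V(x)aV(x)^*=1^x(B^x)^*=U_\rho(x)aU_\rho(x)^*,$$
which proves the second claim.

If $a\in\mathfrak n$, positivity of the energy and (1) give $\Delta_\rho^{1/2}U_\rho(x)B\Omega=U_\rho(jx)\Delta_\rho^{1/2}B\Omega$. By (3), $\Lambda((B^x)^*)=\bar U(x)\Lambda(a)$. Therefore
$$\Lambda(V(x)aV(x)^*)=1^x\bar U(x)\Lambda(a)=V(x)\Lambda(a).\qquad∎$$

For an affine function $\ell(y)=c+by$, let $g_\ell$ be the Poincaré transformation
$$g_\ell(u,v,y)=\big(u,\ v+c+by-\tfrac14b^2u,\ y-\tfrac12bu\big).$$
These transformations form a group isomorphic to $\mathbb R^2$, which we lift to the cover. They satisfy $\delta_tg_\ell\delta_{-t}=g_{e^{-2\pi t}\ell}$. Write
$$V(g_\ell)=e^{iP_\ell},\qquad P_\ell=cP+bR.$$
Every $P_\ell$ is homogeneous.

The translation by $(u,v,y)=(-s,c,a)$ is represented by $e^{i(sP'+cP+a\Pi)}$, which defines $P'$ and $\Pi$. By Lemma 3 and (S2), $P\ge0$. Lorentz covariance then gives the spectrum condition for $V$. Together with the group law, this yields
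$$P,P'\ge0,\qquad\Pi^2\le4PP',\qquad e^{ia\Pi}e^{ibR}e^{-ia\Pi}=e^{ibR}e^{-iabP}.\tag{4}$$

For a convex function $f:\mathbb R\to[0,\infty)$ define
$$\mathcal L_f=\bigcap_{\ell\le f}V(g_\ell)\mathcal L\ \subset\ \mathcal L,$$
where $\ell$ runs over affine functions. The next lemma is the only place where the BW field is needed.

**Lemma 4.** For some $\kappa>0$, the vectors of $\mathcal L_{\kappa y^2}$ are dense in $H$.

*Proof.* Choose a double cone $O_1$ with $\overline{O_1}\subset W$, and a ball $N$ about $0$ with $\overline O+N\subset O_1$.

The inequality $c+by\le\kappa y^2$ for all $y$ means $c\le-b^2/4\kappa$. For such $\ell$ and for $u<1/\kappa$, the $v$-coordinate of $g_{-\ell}(u,v,y)$ is at least
$$v-by+\tfrac14b^2(\kappa^{-1}-u)\ \ge\ v-\frac{y^2}{\kappa^{-1}-u}.$$
So for small $\kappa$ we have $g\overline{O_1}\subset W$ for all $g$ in $\Gamma=\{g_{-\ell}:\ell\le\kappa y^2\}$. This set is path connected and contains the identity.

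Let $B=X^xa$ with $x\in N$ and $a\in\mathcal A(O_1)$. For $g\in\Gamma$ put $a_g=U(g)aU(g)^*$. Both $a$ and $a_g$ lie in $\mathfrak A(W)$, so $a_g=\bar U(g)a\bar U(g)^*$. Also $B^g=X^{gx}a_g\in M$. By (3) and the definition of a BW field,
$$\Lambda((B^g)^*)=a_g^*\,\bar U(gx)J\eta=\bar U(g)\,a^*\bar U(x)J\eta=\bar U(g)\Lambda(B^*).$$
For two such operators $B_1,B_2$, equation (2) now gives
$$V(g)B_1B_2^*V(g)^*=B_1^g(B_2^g)^*,\qquad V(g)\Lambda(B_1B_2^*)=\Lambda\big(B_1^g(B_2^g)^*\big).$$
The same holds with the indices exchanged. Thus the triple of $B_1B_2^*$ lies in $\mathcal L_{\kappa y^2}$. In particular, the vectors of $\mathcal L_{\kappa y^2}$ include
$$X^xa\,\bar U(x')J\eta\qquad(x,x'\in N,\ a\in\mathcal A(O_1)).$$

We use the Reeh–Schlieder theorem in the following form, which follows from (N3) and the spectrum condition. If $\sigma$ is a covariant DHR representation with cyclic vector $\xi$, then $\sigma(\mathcal A(O_2))U_\sigma(N)\xi$ is total for every double cone $O_2$.

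Applied to $\bar\rho$, this shows that the vectors $a\bar U(x')J\eta$ are total. Next take $O_2\subset O_1'$. The range of $X^x$ contains $\rho(\mathcal A(O_2))U_\rho(x)X\Omega$, so the ranges of the $X^x$ span a dense subspace. The lemma follows. ∎

## 4. Generators for deformed edges

Let $\mathcal F$ be the set of convex functions $f:\mathbb R\to[0,\infty)$ which tend to infinity at $\pm\infty$ and are bounded by a multiple of $1+y^2$.

**Proposition 5.** For $f\in\mathcal F$ there are positive homogeneous operators $P_f$ with the following properties.

1. $e^{isP_f}\mathcal L=\mathcal L_{sf}\subset\mathcal L$ for $s>0$.
2. All the $P_f$ and $P_\ell$ commute. Moreover $P_{f+f'}=P_f+P_{f'}$, and $P_{f+\ell}=P_f+P_\ell$ whenever $f+\ell\in\mathcal F$.
3. If $f'\le f$, with $f'$ affine or in $\mathcal F$, then $P_{f'}\le P_f$.
4. For $r_n(y)=\max(|y|-n,0)^2$, we have $P_{r_n}\to0$ in the strong resolvent sense.

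*Proof.* By definition,
$$\Delta^{-it}\mathcal L_f=\mathcal L_{e^{2\pi t}f},\qquad V(g_\ell)\mathcal L_f=\mathcal L_{f+\ell}\quad(f+\ell\ge0).\tag{5}$$
Hence Lemma 4 gives density for $C(1+y^2)$ with any $C>0$, and so for every $f\in\mathcal F$. By Lemma 1, $\mathcal L_f$ is a full left Hilbert algebra.

*Part 1.* By (5), the standard subspace $K_f$ of $\mathcal L_f$ satisfies the hypothesis of (S1). So $K_f=e^{iP_f}K$ with $P_f$ positive and homogeneous. Its modular operator is $\Delta_f=e^{iP_f}\Delta e^{-iP_f}$.

With $s=e^{2\pi t}$ we have $\Delta^{-it}\Delta_f^{it}=e^{i(s-1)P_f}$. By Tomita's theorem $\Delta_f^{it}$ preserves $\mathcal L_f$, so
$$e^{i(s-1)P_f}\mathcal L_f=\mathcal L_{sf}\subset\mathcal L\qquad(s>0).$$
Letting $s\to0$ and using Lemma 1.1 gives $e^{-iP_f}\mathcal L_f\subset\mathcal L$. Both algebras have standard subspace $K$, so they are equal by Lemma 1.3. This proves 1.

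*Part 2.* If $f+\ell\in\mathcal F$, then (5) gives $e^{iP_\ell}e^{iP_f}K=e^{iP_{f+\ell}}K$, and Lemma 2 applies. Such $\ell$ span the affine functions, so $P_f$ commutes with every $V(g_\ell)$. Consequently
$$e^{iP_f}e^{iP_{f'}}\mathcal L=\bigcap_{\ell'\le f'}V(g_{\ell'})\mathcal L_f=\bigcap_{\ell\le f,\ \ell'\le f'}V(g_{\ell+\ell'})\mathcal L=\mathcal L_{f+f'}.$$
For the last equality, note that if $\ell''\le f+f'$, then some affine $\ell$ lies between the concave function $\ell''-f'$ and the convex function $f$. Lemma 2 now completes the proof of 2.

*Part 3.* We have $e^{iP_f}K\subset e^{iP_{f'}}K$. Apply (S2) to $P_f-P_{f'}$.

*Part 4.* The commuting positive operators $P_{r_n}$ decrease to a positive homogeneous operator $G$. The functions $f_n=y^2-r_n$ belong to $\mathcal F$ and increase with $n$. Each affine minorant of $y^2$ is a minorant of some $f_n$, so $\bigcap_n\mathcal L_{f_n}=\mathcal L_{y^2}$.

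For $m\ge n$ we have $e^{i(P_{y^2}-P_{r_m})}\mathcal L=\mathcal L_{f_m}\subset\mathcal L_{f_n}$. Letting $m\to\infty$ and using Lemma 1.1 gives
$$e^{i(P_{y^2}-G)}\mathcal L\subset\bigcap_n\mathcal L_{f_n}=e^{iP_{y^2}}\mathcal L.$$
Hence $e^{-iG}K\subset K$. By (S2), $G\le0$, so $G=0$. ∎

Put $Q=P_{y^2}$. Since $2ay-a^2\le y^2\le2n^2+2r_n(y)$, we obtain
$$2aR-a^2P\ \le\ Q\ \le\ 2n^2P+2P_{r_n}\qquad(a\in\mathbb R,\ n\in\mathbb N).\tag{6}$$

## 5. Monotonicity along the horizon

For $\varphi\in M_*^+$, let $\varphi^{1/2}$ be its representative in the natural cone. For $\xi\in H$, let $\omega_\xi$ be the vector functional on $M$. For $c\ge0$, let $\gamma_c=\operatorname{Ad}e^{icP}$, which is an endomorphism of $M$.

In this section $F$ denotes a positive multiple of $P$, of $P'$, or of some $P_f$ with $f\in\mathcal F$. All these operators commute with $P$. Define
$$D_F(\varphi)=\langle\varphi^{1/2},(1-e^{-F})\varphi^{1/2}\rangle.$$
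On functionals of norm at most one, $0\le D_F\le1$, and the Araki–Powers–Størmer inequality gives
$$|D_F(\varphi)-D_F(\chi)|\le2\|\varphi-\chi\|^{1/2}.\tag{7}$$

**Lemma 6.** For $\xi\in H$ and for square summable families $(\xi_i)$,
$$D_F(\omega_\xi)+D_F(\omega_{J\xi})\le2\langle\xi,(1-e^{-F})\xi\rangle,\tag{8}$$
$$D_F\Big(\sum_i\omega_{\xi_i}\Big)\le2\sum_i\langle\xi_i,(1-e^{-F})\xi_i\rangle.\tag{9}$$

*Proof.* Put $T=e^{-F}$. Let $Y=e^{-iF}$ if $F$ is a multiple of $P'$, and $Y=e^{iF}$ otherwise. Then $Y\mathcal L\subset\mathcal L$.

The natural cone is the closure of the vectors $\Delta^{1/4}\Lambda(aa^*)$ with $a\in\mathfrak n\cap\mathfrak n^*$. By (1),
$$T\Delta^{1/4}\Lambda(aa^*)=\Delta^{1/4}\Lambda(Yaa^*Y^*).$$
So $T$ preserves the cone, and in particular commutes with $J$. The same argument for $\psi\otimes\operatorname{Tr}$ shows that $T$, acting entrywise, preserves the natural cone of $M_n(M)$ in $M_n(H)$.

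Let $\zeta_1=\omega_\xi^{1/2}$ and $\zeta_2=\omega_{J\xi}^{1/2}$. The polar decomposition of $\xi$ gives a partial isometry $w\in M$ with $\xi=w\zeta_2$ and $\zeta_1=wJwJ\zeta_2$. In bimodule notation,
$$Z_\pm=\begin{pmatrix}\zeta_1&\pm\xi\\ \pm J\xi&\zeta_2\end{pmatrix}=\begin{pmatrix}\pm w\\1\end{pmatrix}\zeta_2\begin{pmatrix}\pm w^*&1\end{pmatrix},$$
so both matrices lie in the natural cone of $M_2(M)$. By self-duality,
$$0\le\langle Z_-,TZ_+\rangle=\langle\zeta_1,T\zeta_1\rangle+\langle\zeta_2,T\zeta_2\rangle-2\langle\xi,T\xi\rangle.$$
This is (8), because $\|\zeta_1\|=\|\zeta_2\|=\|\xi\|$.

The proof applies equally to $M_n(M)$. Apply it to the matrix with first row $(\xi_1,\dots,\xi_n)$ and all other rows zero, and discard the second term on the left of (8). This gives (9) for finite families. Continuity of $D_F$ gives the general case. ∎

**Proposition 7.** For every normal state $\varphi$ of $M$ and every $c\ge0$,
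$$D_F(\varphi\circ\gamma_c)\le D_F(\varphi).$$

*Proof.* Put $\chi=\varphi\circ\gamma_c$ and $\xi=e^{-icP}\varphi^{1/2}$. Then $\omega_\xi=\chi$ and $J\xi=e^{icP}\varphi^{1/2}$. The state $\varphi'=\omega_{J\xi}$ satisfies $\varphi'\circ\gamma_c=\varphi$, and hence $\varphi'\circ\gamma_{2c}=\chi$.

Since $F$ commutes with $P$, inequality (8) reads $D_F(\chi)+D_F(\varphi')\le2D_F(\varphi)$. Equivalently,
$$D_F(\chi)-D_F(\varphi')\ge2\big(D_F(\chi)-D_F(\varphi)\big).$$
Repeat the construction with $(\varphi',2c)$ in place of $(\varphi,c)$. The state $\chi$ does not change. After $k$ steps we get $1\ge2^k(D_F(\chi)-D_F(\varphi))$. Since $k$ is arbitrary, the claim follows. ∎

**Proposition 8.** For every normal state $\varphi$ of $M$ and every $s>0$,
$$\lim_{c\to\infty}D_{sP}(\varphi\circ\gamma_c)=0,\qquad\lim_{c\to\infty}D_{sQ}(\varphi\circ\gamma_c)=0.$$

*Proof.* Put $\mathcal T=\bigcap_{c\geq0}\gamma_c(M)$, and $\mathcal T_r=e^{-irP'}\mathcal Te^{irP'}$ for $r\in\mathbb R$. By Lemma 3 these algebras decrease with $r$, and their intersection is $\rho(\mathfrak A)'$. The group $\operatorname{Ad}e^{icP}$ preserves each commutant $\mathcal T_r'$. Let $P^{(r)}$ be its minimal generator there.

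*Step 1: $P^{(0)}=P$.* By uniqueness, $P^{(r)}=e^{-irP'}P^{(0)}e^{irP'}$.

For $r\le r'$, the unitaries $e^{itP^{(r)}}$ lie in $\mathcal T_{r'}'$ and are fixed by $\operatorname{Ad}e^{icP}$. They therefore commute with $P^{(r')}$. So the $P^{(r)}$ generate an abelian von Neumann algebra which is preserved by $\operatorname{Ad}e^{irP'}$. Since $P'\ge0$, this action is trivial. Thus $P^{(r)}=P^{(0)}$ for all $r$.

It follows that $e^{ic(P-P^{(0)})}\in\bigcap_r\mathcal T_r=\rho(\mathfrak A)'$. On $M$ we have $\operatorname{Ad}\Delta^{it}=\operatorname{Ad}U_\rho(\delta_t)$, and this fixes $\rho(\mathfrak A)'$ pointwise because $U_\rho(\delta_t)\in\rho(\mathfrak A)''$.

On the other hand, $\Delta^{it}$ normalizes $\mathcal T$, so $P^{(0)}$ is homogeneous by uniqueness. The operator $P-P^{(0)}$ is thus both homogeneous and fixed by $\operatorname{Ad}\Delta^{it}$. Hence it is zero.

*Step 2: the first limit.* By Step 1, the projection $E=1_{[0,\varepsilon]}(P)$ lies in $\mathcal T'$ and has central support $1$ there. Choose partial isometries $w_i\in\mathcal T'$ with $\sum w_i^*w_i=1$ and $w_iw_i^*\le E$.

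The state $\chi=\sum_i\omega_{w_i\varphi^{1/2}}$ agrees with $\varphi$ on $\mathcal T$, and (9) gives $D_{sP}(\chi)\le2s\varepsilon$. The unit balls of the algebras $\gamma_c(M)$ are weakly compact and decrease to the unit ball of $\mathcal T$. Therefore $\|(\varphi-\chi)\circ\gamma_c\|\to0$. By (7) and Proposition 7,
$$\limsup_{c\to\infty}D_{sP}(\varphi\circ\gamma_c)=\limsup_{c\to\infty}D_{sP}(\chi\circ\gamma_c)\le2s\varepsilon.$$
As $\varepsilon$ is arbitrary, the first limit is zero.

*Step 3: the second limit.* The function $1-e^{-x}$ is increasing and subadditive on $[0,\infty)$, and the operators in (6) commute. Using Proposition 7 for the last term,
$$D_{sQ}(\varphi\circ\gamma_c)\le D_{2sn^2P}(\varphi\circ\gamma_c)+D_{2sP_{r_n}}(\varphi).$$
Let $c\to\infty$ and then $n\to\infty$. The first term vanishes by Step 2, and the second by Proposition 5.4. ∎

## 6. Proof of Theorem B

### Step 1: $V$ has a translation invariant vector

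Suppose that $\ker P=0$. The operator $P$ commutes with $R$ and with $\Pi$, so we can define self-adjoint operators
$$A_1=RP^{-1/2},\qquad A_2=\Pi P^{-1/2}.$$
Optimizing (6) over $a$ in the joint spectral representation of $P,R,Q$ gives $A_1^2\le Q$. From (4) we get $A_2^2\le4P'$. Decomposing the last relation in (4) over the spectrum of $P$ gives the Weyl relation
$$e^{itA_2}e^{isA_1}=e^{-ist}e^{isA_1}e^{itA_2}.$$
When $st=\pi$ these two unitaries anticommute. Every unit vector $\zeta$ then satisfies
$$\|(e^{isA_1}-1)\zeta\|+\|(e^{itA_2}-1)\zeta\|\ge1.\tag{10}$$

Fix a normal state $\varphi$ and put $\zeta_c=(\varphi\circ\gamma_c)^{1/2}$. We use the bound $|e^{ix}-1|^2\le\min(4,x^2)\le5(1-e^{-x^2})$. By Proposition 7,
$$\|(e^{itA_2}-1)\zeta_c\|^2\le5D_{4t^2P'}(\varphi\circ\gamma_c)\le5D_{4t^2P'}(\varphi).$$
Choose $t>0$ so that the right side is at most $1/4$, and put $s=\pi/t$. By Proposition 8,
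$$\|(e^{isA_1}-1)\zeta_c\|^2\le5D_{s^2Q}(\varphi\circ\gamma_c)\longrightarrow0\qquad(c\to\infty).$$
This contradicts (10). Hence $\ker P\ne0$.

By the spectrum condition, $\ker P$ is the spectral subspace of the translations for a single null ray. With the origin removed, this ray has uncountably many disjoint rotated copies. Since $H$ is separable, their spectral projections vanish. So $\ker P$ consists of translation invariant vectors.

### Step 2: the weight is finite on a subrepresentation

Choose a positive $a\in\mathfrak n$ such that $\Lambda(a)$ is not orthogonal to $\ker P$. This is possible because such vectors $\Lambda(a)$ are total. Fix $x\in W$ and put
$$a_n=\frac1n\sum_{k=1}^nV(kx)aV(kx)^*.$$
By Lemma 3 and the mean ergodic theorem, $\Lambda(a_n)$ converges to a nonzero vector $\xi$.

Let $b\ge0$ be a weak limit point of $(a_n)$. By Lemma 1.1, $b\in\mathfrak n$ and $\Lambda(b)=\xi$. Moreover
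$$b\in\bigcap_kV(kx)MV(kx)^*=\rho(\mathfrak A)'.$$
A spectral projection of $b$ therefore gives a nonzero projection $q\in\rho(\mathfrak A)'$ with $\psi(q)<\infty$.

By property B, $q=ww^*$ for an isometry $w$ localized in a double cone with closure in $W$. Replace $\rho$ by $w^*\rho(\cdot)w$ and $U_\rho$ by $w^*U_\rho w$. By (3), the new weight has total mass $\|\Delta_\rho^{1/2}w\Omega\|^2=\psi(q)$. So we may assume that $\psi(1)<\infty$.

### Step 3: finite index

By transportability, $\rho$ extends to a normal endomorphism of $M$. Covariance gives $\sigma_t^\psi\circ\rho=\rho\circ\sigma_t^\omega$. By Takesaki's theorem there is a $\psi$-preserving normal conditional expectation $\mathcal E:M\to\rho(M)$.

The functional $\psi\circ\rho$ has modular group $\sigma^\omega$, and $M$ is a factor, so $\psi\circ\rho=\psi(1)\omega$. Writing $\omega_1=\omega\circ\rho^{-1}$ on $\rho(M)$, we get $\psi=\psi(1)\,\omega_1\circ\mathcal E$.

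Let $\omega'$ be the vacuum state on $M'$, so that the spatial derivative $d\psi/d\omega'$ is $\Delta_\rho$. Kosaki's dual operator-valued weight $\mathcal E^{-1}:\rho(M)'\to M'$ [26] is characterized by
$$\frac{d(\omega'\circ\mathcal E^{-1})}{d\omega_1}=\Big(\frac{d(\omega_1\circ\mathcal E)}{d\omega'}\Big)^{-1}=\psi(1)\,\Delta_\rho^{-1}.$$

Let $\vartheta$ be the rotation by $\pi$ in the $(x^1,x^2)$-plane. Conjugation by $U_\rho(\vartheta)$ carries $(M',\omega')$ to $(\rho(M),\omega_1)$, and $\Delta_\rho$ to $\Delta_\rho^{-1}$. It therefore carries $\psi$ to a functional $\psi'$ on $\rho(M)'$ with $d\psi'/d\omega_1=\Delta_\rho^{-1}$. Hence $\omega'\circ\mathcal E^{-1}=\psi(1)\psi'$, and
$$\operatorname{Ind}\mathcal E=\mathcal E^{-1}(1)=\psi(1)^2<\infty.$$

### Step 4: finite statistics

The index is multiplicative, and it bounds the dimension of the relative commutant. Therefore
$$\dim\rho^n(\mathfrak A)'\le\dim\big(\rho^n(M)'\cap M\big)\le\psi(1)^{2n}.$$
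The case $n=1$ shows that $\rho$ is a finite sum of irreducibles.

Suppose one of them had infinite statistics. Its representation of the permutation group $S_n$ would then contain every irreducible representation of $S_n$ [3, I]. This would give $n!\le\psi(1)^{2n}$ for all $n$, which is impossible. Theorem B follows. ∎

## 7. Proofs of the corollaries

**Proof of Corollary C.** We construct a BW field. Extend $g\mapsto g^j$ to the universal cover of the conformal group, and consider the semigroup
$$\mathcal S=\{g:\Delta_\pi^{1/2}U_\pi(g)\supset U_\pi(g^j)\Delta_\pi^{1/2}\}.$$

Use a conformal chart in which $W$ is the forward light cone. In this chart the $\delta_t$ are dilations and $j$ is $x\mapsto-x$. By (1) and positivity of the energy, $\mathcal S$ contains the forward translations and the special conformal transformations that map the cone into itself. It also contains the connected group of dilations and Lorentz transformations, whose elements commute with $\delta_t$ and satisfy $g^j=g$.

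Suppose that $\overline{gW}\subset W$, with the closure taken in the cylinder. Then $gW$ is a double cone inside the light cone. So $g=\tau km$, where the forward translation $\tau$ determines its past tip, the special conformal transformation $k$ determines its future tip, and $m$ stabilizes $W$. These factors depend continuously on $g$.

Choose a double cone $O$ with $\overline O\subset W$, and choose $h=\tau k$ with $hW=O$. Let $g$ lie in the identity component of $\{g:g\overline O\subset W\}$. By continuity, the factor $m$ of $gh$ lies in the identity component of the stabilizer. Hence $gh\in\mathcal S$.

The construction of $\psi$ and formula (3) did not use a BW field. Since $\psi$ is semifinite, they provide a nonzero $X_0:H\to H_\pi$ which intertwines $\mathfrak A(W')$ and has $X_0\Omega\in\operatorname{dom}\Delta_\pi^{1/2}$. Then $X=U_\pi(h)X_0U(h)^*$ intertwines $\mathfrak A(O')$, and
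$$\Delta_\pi^{1/2}U_\pi(g)X\Omega=U_\pi(g^j)\,U_\pi(h^j)\Delta_\pi^{1/2}X_0\Omega.$$
So $X$ is a BW field, and Theorem B applies. ∎

**Proof of Corollary D.** Let $p\in\pi(\mathfrak A)'$ be a nonzero projection commuting with $U_\pi$. By cyclicity there is $b\in\mathcal B(O)$, with $\overline O\subset W$, such that $pb\Omega\ne0$. Whenever $g\overline O\subset W$,
$$\Delta_\pi^{1/2}U_\pi(g)b\Omega=J_{\mathcal B}U_\pi(g)b^*\Omega=U_\pi(g^j)J_{\mathcal B}b^*\Omega.$$
Thus $X=pb|_H$ is a BW field for the subrepresentation on $pH_\pi$. Theorem B gives the first claim.

If $U_\pi$ takes values in $\pi(\mathfrak A)''$, this applies to every nonzero projection of $\pi(\mathfrak A)'$. A maximal orthogonal family of irreducible subrepresentations with finite statistics then exhausts $\pi$. ∎

## 8. Proof of Theorem A

### The building blocks

For $k,n\ge1$, consider the net $\mathcal F_{k,n}$ of $n$ real free scalar fields of mass $2^{-k}$. It acts on the $n$-th tensor power of the Fock space of one field. Let $\mathcal A_{k,n}$ be the $\mathrm O(n)$-invariant subnet, on its own vacuum Hilbert space.

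This net satisfies (N1) by [27] and [2], and it inherits (N2) and (N4). Its local algebras are properly infinite.

For (N3), refine the cover so that $O=\bigcup O_i$, and let $\mathcal D$ be generated by the gauge-invariant parts of the $\mathcal F_{k,n}(O_i)$. Each $\mathcal F_{k,n}(O_i)$ is generated by its invariant part and by multiplets of isometries [4]. Since $O$ is connected, multiplets of the same type in different $O_i$ differ by a unitary in $\mathcal D$. So the products of $\mathcal D$ with the multiplets of one fixed $O_i$ span a weakly dense subalgebra of $\bigvee_i\mathcal F_{k,n}(O_i)=\mathcal F_{k,n}(O)$. Averaging over $\mathrm O(n)$ gives (N3).

Let $\pi_{k,n}$ be the sector of the vector representation of $\mathrm O(n)$. It acts on the invariant vectors of $\mathrm{Fock}^{\otimes n}\otimes\mathbb C^n$. It is an irreducible covariant DHR representation of statistical dimension $n$ [2, 3, 4].

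Fix a one-particle unit vector $h_k$ with energy at most $2^{1-k}$. Let $h_k^{(i)}$ be the vector with $h_k$ in the $i$-th tensor factor and the vacuum in the others. Put
$$\xi_{k,n}=n^{-1/2}\sum_{i=1}^nh_k^{(i)}\otimes e_i.$$

**Lemma 9.** Fix $k$, a double cone $O$ and $\varepsilon>0$. For all large $n$ there is a unitary $Y$ which intertwines the vacuum representation and $\pi_{k,n}$ on $\mathfrak A_{k,n}(O')$, and satisfies $\|Y\Omega-\xi_{k,n}\|<\varepsilon$.

*Proof.* Let $\varepsilon'>0$. By the Reeh–Schlieder theorem for one field, there is a bounded operator $b$ localized in $O$ with $\|b\Omega\|=1$ and $\|b\Omega-h_k\|<\varepsilon'$. Let $b_i$ be its copy in the $i$-th factor.

For $a\in\mathfrak A_{k,n}(O')$ with $\|a\|\le1$, the expectation of $a$ in $\xi_{k,n}$ differs by at most $2\varepsilon'$ from
$$\frac1n\sum_i\langle b_i\Omega,ab_i\Omega\rangle=\omega(a)+\Big\langle\frac1n\sum_i(b_i^*b_i-1)\Omega,\ a\Omega\Big\rangle.$$
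The vectors $(b_i^*b_i-1)\Omega$ are mutually orthogonal, so the last term is at most $\|b\|^2/\sqrt n$ in modulus. Hence the state of $\xi_{k,n}$ and the vacuum state, restricted to $\mathfrak A_{k,n}(O')$, have norm distance $\varepsilon_n\to0$.

Let $Y_0$ be any unitary intertwiner for $\mathfrak A_{k,n}(O')$. Let $\zeta$ represent the state of $Y_0^*\xi_{k,n}$ on $\mathcal A_{k,n}(O)'$ in the natural cone of $\Omega$. Then $\|\zeta-\Omega\|^2\le\varepsilon_n$, and $Y_0^*\xi_{k,n}=w\zeta$ for a partial isometry $w\in\mathcal A_{k,n}(O)$.

In a properly infinite von Neumann algebra, the unitaries are weakly dense in the unit ball. Since $\|w\zeta\|=\|\zeta\|$, there is a unitary $w'\in\mathcal A_{k,n}(O)$ with $\|w'\zeta-w\zeta\|<\varepsilon/2$. Take $Y=Y_0w'$, with $n$ so large that $\sqrt{\varepsilon_n}<\varepsilon/2$. ∎

### The net and its sector

Let $O_1,O_2,\dots$ be a base of the topology consisting of double cones. For each $k$, choose $n_k\ge k$ such that Lemma 9 holds with $\varepsilon=2^{-k}$ for each of $O_1,\dots,O_k$. We now drop the index $n_k$.

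Let $H_k$ be the vacuum Hilbert space of $\mathcal A_k$, and define
$$\mathcal A(O)=\overline{\bigotimes_k}\ \mathcal A_k(O)\qquad\text{on}\qquad H=\bigotimes_k(H_k,\Omega_k).$$
Properties (N1)–(N4) pass to this product. For (N1), this is the commutation theorem for infinite tensor products.

On $H_\pi=\bigotimes_k(H_{\pi_k},\xi_k)$ define $\pi=\bigotimes_k\pi_k$, at first on finite tensor products of local operators.

**The DHR criterion.** Fix $m$. Choose unitary intertwiners $Y_k$ for $\mathfrak A_k(O_m')$, with $\|Y_k\Omega_k-\xi_k\|<2^{-k}$ for $k\ge m$. These errors are summable. So $Y=\bigotimes_kY_k$ is a unitary from $H$ onto $H_\pi$, and it implements $\pi$ on finite tensor products localized in $O_m'$.

Every double cone lies in some $O_m'$. Hence $\pi$ extends normally, and consistently, to all the algebras $\mathcal A(O)$. Every double cone also contains some $O_m$. Hence the resulting representation of $\mathfrak A$ is DHR.

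**Irreducibility.** The algebra $\pi(\mathfrak A)''$ contains each $B(H_{\pi_k})$, and these generate $B(H_\pi)$.

**Positive energy.** The energy bound on $h_k$ gives $\|U_{\pi_k}(x)\xi_k-\xi_k\|\le C|x|2^{-k}$. So the product $\bigotimes_kU_{\pi_k}(x)$ converges strongly, locally uniformly in $x$. It implements the translations, and its spectrum lies in the closed forward cone.

**Infinite statistics.** For each $k$, the representation $\pi$ is the tensor product of $\pi_k$ with an irreducible DHR representation of the remaining factors. Statistics parameters multiply under this product and have modulus at most one. So the statistics parameter of $\pi$ has modulus at most $1/n_k$ for every $k$, and it is zero.

**Broken Lorentz symmetry.** Suppose that every Lorentz transformation $g$ were implemented in $\pi$. The equivalence criterion for pure product representations would give
$$\sum_k\big(1-|\langle h_k,U(g)h_k\rangle|\big)<\infty.$$
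The velocity distributions of the $h_k$ would then be asymptotically Lorentz invariant in total variation. A weak limit point would be a Lorentz invariant probability measure on the closed unit ball of velocities.

A probability measure invariant under the boosts along one axis is concentrated on the two poles of that axis. For $d\ge3$ there are two different axes, so no such measure exists. ∎
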